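\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf Periodic solutions for nonlinear wave equations without damping\\ in three and more dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the undamped wave equation with an odd polynomial nonlinearity and a $T$-periodic force on a box of dimension at least three, under Dirichlet conditions. We prove that it has infinitely many continuous $T$-periodic weak solutions for every sufficiently regular force, of any size, and for every $T$ outside an explicit countable set. This set is empty for almost every box. The proof combines an averaging principle for critical sets of the action with the density of values of irrational quadratic forms at integer points.
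\end{abstract}

\section{Introduction}

The subject of this paper is the periodic problem
$$
\left\{\begin{array}{ll}
u_{tt}-\Delta u+g(t,x,u)=f(t,x) & \mbox{in }\R\times\Omega,\\
u=0 & \mbox{on }\R\times\partial\Omega,\\
u(t+T,x)=u(t,x) & \mbox{in }\R\times\Omega,
\end{array}\right.\leqno{(P)}
$$
where $\Omega=(0,L_1)\times\dots\times(0,L_d)$, $d\ge3$, and
$$
g(t,x,u)=\mu u^p+b_{p-2}(t,x)u^{p-2}+\dots+b_1(t,x)u
$$
with an odd integer $p\ge3$ and a constant $\mu\ne0$. The force $f$ and the coefficients $b_n$ are $T$-periodic and sufficiently regular. For example, $f$ may be any smooth function vanishing near $\R\times\partial\Omega$, and the $b_n$ may be any smooth functions of $t$. About the period we assume only that
$$
\mbox{at least one of the numbers } T^2/L_1^2,\dots,T^2/L_d^2 \mbox{ is irrational.}\leqno{(I)}
$$
This excludes at most countably many periods, and none if some ratio $L_i^2/L_j^2$ is irrational.

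We show that $(P)$ then has infinitely many continuous weak solutions, and that the amplitudes of any finite number of their Fourier modes can be prescribed with arbitrary accuracy -- see Theorem \ref{main}. There is no smallness assumption, no Diophantine condition, no symmetry in time, and no restriction on the sign of $\mu$ or the size of $p$. The solutions belong to a class in which the initial value problem has uniqueness, but we do not claim that their energy is finite.

Under $(I)$ the eigenvalues of the periodic wave operator are dense in $\R$. We never invert this operator on its small eigenvalues; we use them as a supply of waves. Every nonzero frequency $k$ is a sum of $p$ very high frequencies whose eigenvalues are as close as we like to $p$ given numbers -- see Theorem \ref{arith}. If waves with these frequencies are added to an approximate solution, their product acts as a force on the mode $k$ and can cancel the error there. By conservation of energy, this force must be in phase with the mode. The phases are therefore chosen at critical points of the action, and an averaging principle shows that such critical points survive the addition of fast waves -- see Theorem \ref{aver}.

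For damped equations, \'Cwiszewski and Kokocki \cite{CK} combine averaging with the degree of the translation operator. They obtain periodic solutions of $u_{tt}+\beta(t)u_t+Au+f(t,u)=0$ with $\beta>0$ and an asymptotically linear, nonresonant $f$, whatever the period and the size of the force. Damping makes the translation operator condensing, and our starting question was whether such existence results hold without it. Weak damping with small forces is treated in \cite{LR}. For the undamped string, large solutions are classical when the period is commensurable with the length; see Rabinowitz \cite{Rab}, Brezis and Nirenberg \cite{BN}, Tanaka \cite{Tan} and the survey \cite{Bre}. Results for certain badly approximable ratios \cite{McK}, and for special periods on balls and spheres \cite{BM}, also rely on gaps in the spectrum. When small divisors occur, the methods of Craig and Wayne \cite{CW} and, in higher dimensions, of Bourgain \cite{Bou} and Berti and Bolle \cite{BB2} give regular solutions of weakly nonlinear problems for Cantor sets of parameters. Fabert and Lamoree \cite{FL} avoid smallness for smoothing nonlinearities and Diophantine periods. We know of no earlier theorem that allows an arbitrarily large force, a local nonlinearity and a dense spectrum in several space dimensions.

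Several ideas in the proof come from elsewhere. Christ \cite{Chr} cancelled low-frequency errors by products of high frequencies to prove nonuniqueness of very weak solutions of the cubic Schr\"odinger equation. Including future oscillations in a relaxed equation is the idea of a subsolution in convex integration \cite{DS}. Almost everywhere differentiability of critical values was exploited by Struwe \cite{Str} and, for wave equations, by Berti and Bolle \cite{BB1}. The arithmetic input consists of theorems of Gorodnik \cite{Gor} and Ratner \cite{Rat}.

Section 2 contains the decomposition of frequencies. Section 3 introduces stable critical sets and the profiles of the added waves. In Section 4 we prove the averaging principle and use it to improve an approximate solution. Section 5 applies these results to $(P)$.

\section{Resonant decompositions of a frequency}

Call a form $Q(x)=\sum_{j=0}^d\gamma_jx_j^2$, $d\ge3$, {\em admissible} if $\gamma_0\gamma_j<0$ for $j\ge1$ and the ratios $\gamma_j/\gamma_0$ are not all rational. Let $B$ be its symmetric bilinear form.

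Fix $p\ge3$ and $k\in\Z^{1+d}\setminus\{0\}$. We regard $k^1,\dots,k^{p-1}$ as unknown integer vectors and put $k^p:=k-k^1-\dots-k^{p-1}$. A {\em combination} is a formal expression
$$
v=q+D_1k^1+\dots+D_{p-1}k^{p-1},
$$
where $q\in\Z^{1+d}$ and the $D_i$ are diagonal integer matrices. It is {\em constant} if all $D_i$ vanish. It is {\em slow} if it is constant or equals $nJk^i$ for some $i\le p$, some integer $n\ge1$ and some diagonal matrix $J$ with entries $\pm1$. All other combinations are {\em fast}.

\begin{Th}\label{arith}
Let $Q$ be admissible and $\lambda_1,\dots,\lambda_p\in\R$. There is a sequence of integer tuples $(k^1,\dots,k^p)$ with sum $k$ along which
\begin{itemize}
\item[(i)] $Q(k^i)\to\lambda_i$ for $i=1,\dots,p$;
\item[(ii)] $|v|\to\infty$ for each nonconstant combination $v$;
\item[(iii)] $|Q(v)|\to\infty$ for each fast combination $v$.
\end{itemize}
\end{Th}

Replacing $Q$ by $-Q$ if necessary, we assume in this section that $\gamma_0>0$. The proof rests on two lemmata. The first is Gorodnik's extension of Margulis' theorem on the Oppenheim conjecture.

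\begin{Lem}\label{gor}{\em (see \cite[Theorem 1]{Gor})}
Let $Q$ be a nondegenerate quadratic form and $\ell$ a nonzero linear form on $\R^n$, $n\ge4$. Suppose that $Q$ is indefinite on $\ker\ell$ and that no form $c_1Q+c_2\ell^2$ with $(c_1,c_2)\ne(0,0)$ has rational coefficients. Then $\{(Q(y),\ell(y))\mid y\in\Z^n\}$ is dense in $\R^2$.
\end{Lem}

Let $Q$ be admissible, and let $h\in\Z^{1+d}$ have $Q(h)<0$ and no zero coordinate. The lemma applies to $\ell=B(h,\cdot)$. Indeed, $Q$ has signature $(1,d-1)$ on $h^\perp$. If $c_1Q+c_2\ell^2$ were rational with $c_2\ne0$, its mixed terms would show that $c_2\gamma_i\gamma_j$ is rational for all $i\ne j$, and all ratios $\gamma_j/\gamma_0$ would be rational. The case $c_2=0$ is excluded directly. Hence
\begin{equation}\label{dense}
\{(Q(y),Q(h-y))\mid y\in\Z^{1+d}\setminus\R h\}\quad\mbox{is dense in }\R^2 ;
\end{equation}
the omitted vectors contribute only a discrete set. In particular $Q(\Z^{1+d}\setminus\{0\})$ is dense in $\R$.

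Let $V$ be either $\R^{1+d}$ or $h^\perp$, where $\perp$ refers to $B$. Consider the countably many forms $Q(Dx)$, $B(w,x)$ and $w\cdot x$, with $D$ a diagonal integer matrix and $w\in\Z^{1+d}$. A null vector $\xi\in V\setminus\{0\}$ is {\em generic} if each of these forms that vanishes at $\xi$ vanishes on the whole null cone of $V$. Generic vectors exist, because each half of the cone is a connected analytic manifold. Recall that a linear form vanishing on the cone vanishes on $V$, and a quadratic form vanishing on the cone is a multiple of $Q$ on $V$.

\begin{Lem}\label{steer}
If $\xi\in V$ is generic and $y\in\Z^{1+d}\setminus V^\perp$, then there are $y_\nu\in\Z^{1+d}$ and $t_\nu\in\R$ with $|t_\nu|\to\infty$ such that
$$
y_\nu/t_\nu\to\xi,\qquad Q(y_\nu)\to Q(y),\qquad B(y_\nu,w)\to B(y,w)\ \mbox{ for } w\in V^\perp .
$$
\end{Lem}
{\bf Proof.} Since $\dim V\ge3$, there is $e\in V$ with $B(e,\xi)=0$ and $Q(e)=-1$. The map $Nx:=B(x,\xi)e-B(x,e)\xi$ is skew with respect to $B$, vanishes on $V^\perp$, and satisfies $N^2x=B(x,\xi)\xi$ and $N^3=0$. Thus $e^{sN}$ is a unipotent group that preserves $Q$ and fixes $V^\perp$ pointwise.

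By Ratner's theorem \cite{Rat}, every forward orbit of a one-parameter unipotent group on $SL_{1+d}(\R)/SL_{1+d}(\Z)$ is equidistributed with respect to a probability measure whose support is the closure of the orbit. In particular it returns to each neighbourhood of its starting point at arbitrarily large times. So there are $s_\nu\to\infty$ and matrices $g_\nu\to I$ with $e^{-s_\nu N}g_\nu\in SL_{1+d}(\Z)$. Put $y_\nu:=e^{-s_\nu N}g_\nu y$ and $t_\nu:=s_\nu^2B(y,\xi)/2$. Here $B(y,\xi)\ne0$ because $\xi$ is generic. \fin

\noindent{\bf Proof of Theorem \ref{arith}.} We choose the vectors one at a time. Each time we fix a term of the sequence already built, let the new vector run through a sequence given by Lemma \ref{steer}, and pass to a diagonal sequence. As there are countably many combinations, it suffices to verify each property for one combination, letting first the new index and then the old one tend to infinity.

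Say that a combination has {\em level} $m$ if $D_i=0$ for $i>m$, and put $h_m:=k-k^1-\dots-k^m$. For $m=1,\dots,p-2$ we construct a sequence of tuples $(k^1,\dots,k^m)$ that satisfies (i) for $i\le m$, satisfies (ii) and (iii) at level $m$, and has two further properties:
\begin{itemize}
\item[(iv)] $Q(h_m)\to-\infty$;
\item[(v)] a combination of level $m$ that is not formally an integer multiple of $h_m$ eventually lies outside $\R h_m$.
\end{itemize}
Note that, by (ii), a formally nonzero combination is eventually nonzero.

Fix $k^1,\dots,k^{m-1}$, so that $h_{m-1}\ne0$. Take $y\ne0$ with $Q(y)$ as close to $\lambda_m$ as required, apply Lemma \ref{steer} with $V=\R^{1+d}$, and set $k^m:=\pm y_\nu$. Since $B(h_{m-1},\xi)\ne0$, one of the signs gives (iv). The vector $\xi$ has no zero coordinate and is not parallel to a nonzero integer vector.

Let $v=w+Dk^m$ with $w$ of level $m-1$. If $D\ne0$, then $D\xi\ne0$ and $|v|\to\infty$. Moreover $|Q(v)|\to\infty$ unless $Q\circ D$ is a multiple of $Q$, that is, $D=nJ$. In that case
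\begin{equation}\label{expand}
Q(v)=n^2Q(k^m)+2nB(Jw,k^m)+Q(w),
\end{equation}
and $|Q(v)|\to\infty$ unless $w=0$, in which case $v$ is slow. To prove (v), suppose that $v\in\R h_m$ for infinitely many $\nu$. Then $D\xi\in\R\xi$, so $D=-sI$ with $s\in\Z$. The fixed integer vector $w-sh_{m-1}=v-sh_m$ then lies in $\R\xi$ and must vanish. Hence $v=sh_m$ formally.

It remains to choose the last two vectors. Fix a term of the sequence for which $h:=h_{p-2}$ has $Q(h)<0$ and no zero coordinate. By (\ref{dense}), choose $y\notin\R h$ with $(Q(y),Q(h-y))$ as close to $(\lambda_{p-1},\lambda_p)$ as required. Apply Lemma \ref{steer} with $V=h^\perp$ and set $k^{p-1}:=y_\nu$, $k^p:=h-y_\nu$. This gives (i).

Let $v=w+Dk^{p-1}$, with $w$ of level $p-2$ and $D\ne0$. No coordinate function vanishes on $V$, so $D\xi\ne0$ and (ii) holds. Next, $|Q(v)|\to\infty$ unless some form $Q\circ D-cQ$ vanishes on $V$. Such a form is diagonal and divisible by $B(h,\cdot)$. Its rank is at most two, so it involves at most two coordinates, whereas $B(h,\cdot)$ involves all of them. Hence the form is zero and $D=nJ$. By (\ref{expand}) with $m=p-1$, we again have $|Q(v)|\to\infty$ unless $Jw\in\R h$. In the remaining case (v) gives $Jw=sh$ formally, with $s\in\Z$. Then
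$$
Jv=(s+n)k^{p-1}+sk^p,\qquad Q(v)=s(s+n)Q(h)+O(1),
$$
where the bound depends only on $s$, $n$, $\lambda_{p-1}$ and $\lambda_p$. If $v$ is fast, then $s(s+n)\ne0$, and (iv) yields (iii). \fin

\section{Stable critical sets and wave profiles}

Let $E$ be a smooth function on a finite-dimensional manifold $M$. A nonempty compact set $K\subset M$ is {\em stable} for $E$ if it has a neighbourhood diffeomorphic to $X\times O$, with $X$ a manifold and $O$ an open ball about $0$ in some $\R^n$, $n\ge0$, such that in the coordinates $(x,y)\in X\times O$:
\begin{itemize}
\item $y=0$ is a nondegenerate critical point of $E(x,\cdot)$ for every $x\in X$;
\item $K$ is the set of all points $(x,0)$ at which $E(\cdot,0)$ attains its minimum over $X$.
\end{itemize}
Every point of $K$ is critical for $E$. If $E$ is regarded as a function on $M\times\T^m$ independent of the second factor, where $\T=\R/2\pi\Z$, then $K\times\T^m$ is stable.

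\begin{Prop}\label{stable}
Let $K$ be stable for $E$.
\begin{itemize}
\item[(i)] If smooth functions $E_\nu$ converge to $E$ in $C^2$ near $K$, then for large $\nu$ they have stable sets $K_\nu$ with $\max_{K_\nu}\mathrm{dist}(\cdot,K)\to0$.
\item[(ii)] Let $E_\omega$, $\omega\in\R^m$, be a smooth family with $E_0=E$. For small $\omega$ there are stable sets $K_\omega$ for $E_\omega$ with $\max_{K_\omega}\mathrm{dist}(\cdot,K)\to0$ as $\omega\to0$, such that $\partial_\omega E_\omega$ is constant on $K_\omega$ for almost every $\omega$.
\item[(iii)] Let $Z$ be a finite-dimensional vector space or a torus, and let $\widetilde E$ be smooth on $M\times Z$. Suppose that near $K$ there is a smooth map $z$ such that $z(m)$ is a nondegenerate critical point of $\widetilde E(m,\cdot)$ and $\widetilde E(m,z(m))=E(m)$. Then the graph of $z$ over $K$ is stable for $\widetilde E$.
\end{itemize}
\end{Prop}
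{\bf Proof.} (i) Take a small relatively compact neighbourhood $X'$ of $K$ in $X$. The implicit function theorem gives nondegenerate critical points $y_\nu(x)$ of $E_\nu(x,\cdot)$, tending to $0$ uniformly on $\overline{X'}$. The functions $E_\nu(x,y_\nu(x))$ converge uniformly to $E(x,0)$. Their minimum points in $\overline{X'}$ therefore approach $K$ and eventually lie in $X'$. The corresponding set is stable in the coordinates $(x,y-y_\nu(x))$.

(ii) Construct $K_\omega$ as in (i). The function $e(\omega):=\min_{\overline{X'}}E_\omega(x,y_\omega(x))$ is Lipschitz, hence differentiable almost everywhere. For $(x,y_\omega(x))\in K_\omega$, the nonnegative function $\omega'\mapsto E_{\omega'}(x,y_{\omega'}(x))-e(\omega')$ vanishes at $\omega$. So $\partial_\omega E_\omega=e'(\omega)$ on $K_\omega$ whenever $e'(\omega)$ exists.

(iii) Use the coordinates $(x,y,z-z(m))$. Along $X$ the Hessian in the last two variables is block diagonal and invertible. \fin

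From now on $p\ge3$ is odd and $\la\cdot\ra$ denotes the mean over a torus. A function on $\T^{1+d}$ is called {\em odd} if it is real and odd in each of the last $d$ variables, which we call the space variables.

For $\sigma=(\sigma_2,\sigma_4,\dots,\sigma_{p+1})\in\R^{(p+1)/2}$ and a polynomial $h(s)$ of degree at most $p+1$, put
$$
h_\sigma:=\exp\Big(\sum_m\frac{\sigma_m}{m!}\,\partial_s^m\Big)h .
$$
This operation preserves parity and the leading coefficient, and $(h_\sigma)_{\sigma'}=h_{\sigma+\sigma'}$. The {\em cumulants} of a continuous odd function $W$ are defined by $\log\la e^{sW}\ra=\sum_m\kappa_m s^m/m!$, and those of odd order vanish. With $\kappa(W):=(\kappa_2,\dots,\kappa_{p+1})$, Taylor's formula gives
\begin{equation}\label{cum}
\la h(s+W)\ra=h_{\kappa(W)}(s).
\end{equation}

For odd $n\ge1$ and $\chi\in\T$ define the odd function
$$
Y_n(\vt;\chi):=2\cos(n\vt_0+\chi)\prod_{j=1}^d2\cos\big(n(\vt_j-\pi/2)\big),\qquad Y_n:=Y_n(\cdot\,;0).
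$$
A {\em profile} is a sum $W=\sum_n w_nY_n(\cdot\,;\chi_n)$ over $n=1,3,\dots,2p-1$, with real amplitudes $w=(w_n)$. Translating and reflecting $\vt_0$ shows that its cumulants depend only on $w$ and on the relative phases $\zeta_n:=\chi_n-n\chi_1$, $n\ge3$, and that they are even in $\zeta=(\zeta_n)$. We denote them by $\kappa(w,\zeta)$ and put $\kappa(w):=\kappa(w,0)$. For an odd polynomial $\psi$ of degree $p$ and any odd $n\ge1$, let
$$
P_n(w,\psi):=2^{-1-d}\Big\la Y_n\ \psi_{-\kappa(w)}\Big(\sum_{n'} w_{n'}Y_{n'}\Big)\Big\ra .
$$
This is a polynomial in $w$ and the coefficients of $\psi$. It vanishes for $n>2p^2$.

\begin{Prop}\label{prof}
Let $\cP$ be a compact set of odd polynomials of degree $p$ in which the coefficients of all odd powers up to $p$ are positive, and let $C_0>0$. There are $a_*,C>0$ and continuous functions $w^*(a,\psi)$, $\lambda^*(a,\psi)$ on $(0,a_*]\times\cP$ with the following properties.
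\begin{itemize}
\item[(i)] $w_1^*=a$, $|w_n^*|\le Ca^n$, $|\lambda^*|\le C$, and
$$
P_n(w^*,\psi)=n^2\lambda^*w_n^*\ \mbox{ for } n<2p,\qquad |P_n(w^*,\psi)|\le Ca^{2p}\ \mbox{ for } n>2p .
$$
\item[(ii)] If $|\delta_m|\le C_0a^{2p-1+m}$ for $m=2,4,\dots,p+1$, there is $w$ with $\kappa(w)=\kappa(w^*)+\delta$ and $|w-w^*|\le Ca^{2p}$.
\item[(iii)] Whenever $|w-w^*|\le Ca^{2p}$, all $w_n$ are positive and $\zeta=0$ is a nondegenerate critical point of $\sum_m\psi^{(m-1)}(0)\,\kappa_m(w,\zeta)/m!$.
\end{itemize}
\end{Prop}
{\bf Proof.} We use repeatedly that $\la Y_nY_{n_1}\cdots Y_{n_m}\ra$ is zero if $\sum n_i<n$ and positive if $\sum n_i=n$.

(i) Put $w_n=a^ny_n$ with $y_1=1$. Then $a^{-n}P_n$ is a polynomial in $a$, $y$ and the coefficients of $\psi$. For $n<2p$ its value at $a=0$ is $\psi'(0)y_n+S_n(y_1,\dots,y_{n-2})$, where $S_1=0$ and, for $n\ge3$, $S_n$ is a nonzero polynomial with nonnegative coefficients. At $a=0$ the equations $a^{-n}P_n=n^2\lambda y_n$ become
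$$
\lambda=\psi'(0),\qquad (n^2-1)\psi'(0)y_n=S_n(y_1,\dots,y_{n-2}),\quad n=3,\dots,2p-1 .
$$
This triangular system has a unique solution, which is positive and nondegenerate. The implicit function theorem continues it to small $a$, uniformly on $\cP$. This proves (i) and shows that $a^{-n}w_n^*$ is bounded away from zero.

(ii) At $w=(1,0,\dots,0)$ we have $\partial_{w_n}\la W^m\ra=m\la Y_1^{m-1}Y_n\ra$. For $n=1,3,\dots,p$ and $m=2,4,\dots,p+1$ this matrix is triangular with positive diagonal. The passage from moments to cumulants is a diffeomorphism, so $\kappa$ is a submersion at that point. Now $w^*/a\to(1,0,\dots,0)$ as $a\to0$, $\kappa_m(w/a)=a^{-m}\kappa_m(w)$, and $|a^{-m}\delta_m|\le C_0a^{2p-1}$. Hence there is a solution with $|w-w^*|/a\le Ca^{2p-1}$.

(iii) After decreasing $a_*$, each $a^{-n}w_n$ lies between two positive constants. The cumulant $\kappa_m$ is a polynomial in $z_n:=w_ne^{i\chi_n}$ and $\bar z_n$, invariant under $z_n\mapsto e^{int}z_n$. In each of its monomials, the indices of the $z$'s and those of the $\bar z$'s therefore have the same sum. A monomial containing the index $n$ is thus $O(a^{2n})$. It is $O(a^{2n+2})$ unless it is $z_n\bar z_{n_1}\cdots\bar z_{n_{m-1}}$ with $\sum n_i=n$, or the conjugate of such a monomial. These exceptional monomials have no invariant proper factor, so their coefficients in $\kappa_m$ equal their coefficients in $\la W^m\ra$, which are positive. For $n\ge3$ they include $z_n\bar z_{n-2}\bar z_1^2$. It follows that the Hessian $H$ at $\zeta=0$ satisfies
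$$
H_{nn}\le-c\,a^{2n},\qquad H_{nn'}=O(a^{2\max(n,n')})
$$
with $c>0$. The matrix $(a^{-n-n'}H_{nn'})$ is invertible for small $a$. \fin

\section{Averaging method for approximate solutions}

In this section we work on $\T^{1+d}$. Put
$$
\alpha:=\frac1{4p-1},\qquad \|u\|:=\sum_k|\widehat u(k)|^\alpha,\qquad |u|_*:=\sup_k|\widehat u(k)| ;
$$
the same notation is used on other tori. The quantity $\|\cdot\|$ is subadditive and submultiplicative, and $\|u\|_\infty\le\|u\|^{1/\alpha}$. We consider the equation
\begin{equation}\label{eq}
\Box u+g(\theta,u)=f,\qquad g(\theta,s)=s^p+b_{p-2}(\theta)s^{p-2}+\dots+b_1(\theta)s .
\end{equation}
Here $\Box$ is the Fourier multiplier with symbol $-Q(k)$ for an admissible form $Q$, the function $f$ is odd, the $b_n$ are real and even in each space variable, and $\|f\|$, $\|b_n\|$ are finite. We suppress the argument $\theta$ of $g$. Let $F(s):=\int_0^sg$. For an odd trigonometric polynomial $u$ define
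$$
E(u,\sigma):=\big\la\tfrac12u\,\Box u+F_\sigma(u)-fu\big\ra,\qquad R(u,\sigma):=\Box u+g_\sigma(u)-f,
$$
$$
\psi[u,\sigma](s):=\la g_\sigma(u+s)\ra .
$$
Thus the {\em residual} $R$ is the gradient of $E$ in $u$. In view of (\ref{cum}), the vector $\sigma$ represents the averaged effect of waves that have not yet been added. The polynomial $\psi=\psi[u,\sigma]$ is odd and monic, and
\begin{equation}\label{dsig}
\partial_{\sigma_m}E=\psi^{(m-1)}(0)/m! .
\end{equation}

A {\em mode} is a vector $k\in\Z^{1+d}$ with $k_0\ge0$ and $k_1,\dots,k_d\ge1$. The functions
$$
e_k(\phi):=2\cos(k_0\theta_0+\phi)\prod_{j=1}^d2\sin(k_j\theta_j),\qquad\phi\in\T,
$$
span a space $V_k$, and the $V_k$ form an orthogonal decomposition of the odd functions. A {\em frame} is a manifold
$$
M=\Big\{\sum_{k\in S}r_ke_k(\phi_k)+z\Big\}.
$$
Here $S$ is a finite nonempty set of modes and the real numbers $r_k\ne0$ are fixed. The phase $\phi_k$ ranges over $\T$ if $k_0\ge1$ and equals $0$ if $k_0=0$. The function $z$ ranges over a fixed finite, possibly empty, sum of spaces $V_k$ with $k\notin S$.

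A {\em state} is a triple $(M,\sigma,K)$ in which $M$ is a frame and $K$ is a stable set for $E(\cdot,\sigma)|_M$. For $u\in K$ the residual has no component in the modes of $z$. For $k\in S$ its component in $V_k$ is a multiple of $e_k(\phi_k)$, because $\partial_{\phi_k}E=0$ when $k_0\ge1$, and $\dim V_k=1$ when $k_0=0$.

We now describe the averaged problem obtained by adding $p$ fast waves to a frame $M$. Fix a mode $k$, real numbers $\lambda_1,\dots,\lambda_p$, a vector $\sigma'$, and amplitude vectors $w^1,\dots,w^p$ of profiles $W_1,\dots,W_p$. Write $k\theta:=(k_0\theta_0,\dots,k_d\theta_d)$ and introduce the torus
$$
G:=\{(\theta,\vt^1,\dots,\vt^p)\in(\T^{1+d})^{p+1}\mid\vt^1+\dots+\vt^p=k\theta\}.
$$
Its coordinates are $\theta,\vt^1,\dots,\vt^{p-1}$, and its characters correspond to the combinations of Section 2. The $\nu$-th tuple of Theorem \ref{arith} defines a map $\iota_\nu(\theta):=(\theta,k^1\theta,\dots,k^p\theta)$ into $G$, which pulls the character of $v$ back to $e^{iv\cdot\theta}$. If $\|H\|<\infty$, then
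\begin{equation}\label{pull}
\|H\circ\iota_\nu\|\le\|H\|,\qquad\la H\circ\iota_\nu\ra\to\la H\ra .
\end{equation}

Let $\widehat M$ be the product of $M$ with the torus of the phases $\chi^i_n$ for which $w^i_n\ne0$. To each point $(u,\chi)\in\widehat M$ we assign
\begin{align*}
U&:=u(\theta)+W_1(\vt^1)+\dots+W_p(\vt^p),\\
\widehat E&:=\big\la\tfrac12u\,\Box u-fu\big\ra+\la F_{\sigma'}(U)\ra,\\
\mathcal R&:=\Box u-f-\sum_{i,n}n^2\lambda_iw^i_nY_n(\vt^i;\chi^i_n)+\Pi\,g_{\sigma'}(U),
\end{align*}
where $\Pi$ is the projection onto the slow characters of $G$.

\begin{Th}\label{aver}{\em (Averaging principle)}
Let $\widehat K\subset\widehat M$ be stable for $\widehat E$ and let $\eta>0$. For all large $\nu$ there is a state $(M_\nu,\sigma',K_\nu)$, whose set $S$ contains that of $M$, with the following property. For every $u'\in K_\nu$ there is a point of $\widehat K$ at which
$$
\|u'-U\circ\iota_\nu\|<\eta,\qquad\|R(u',\sigma')-\mathcal R\circ\iota_\nu\|<\eta .
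$$
\end{Th}
{\bf Proof.} For each $j$, changing the sign of the $j$-th components of $\theta$ and of all $\vt^i$ is a reflection of $G$. Since $\widehat K$ is compact, there is a finite set $\Lambda$ of fast characters, invariant under these reflections, such that on $\widehat K$ the fast part of $g_{\sigma'}(U)$ outside $\Lambda$ has $\|\cdot\|<\eta/2$. Let $Z$ be the space of real functions on $G$ with spectrum in $\Lambda$ that are odd under the $d$ space reflections.

By Theorem \ref{arith} (ii), for large $\nu$ the characters in $\Lambda$ and those occurring in $U$ pull back to distinct characters, and no $k^i$ has a zero coordinate. Hence
$$
M_\nu:=\{(U+z)\circ\iota_\nu\mid(u,\chi)\in\widehat M,\ z\in Z\}
$$
is a frame diffeomorphic to $\widehat M\times Z$. Let $\Pi_\nu$ be the projection onto the pull-backs of the characters in $\Lambda$. The equation $\partial_zE=0$ on $M_\nu$ reads
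$$
z\circ\iota_\nu=-\Box^{-1}\Pi_\nu\big(g_{\sigma'}((U+z)\circ\iota_\nu)-f\big).
$$
By Theorem \ref{arith} (iii), the norm of $\Box^{-1}\Pi_\nu$ tends to zero. The expression in parentheses and its derivatives in $(u,\chi,z)$ are bounded on compact sets, uniformly in $\nu$. On a fixed compact neighbourhood of $\widehat K$, the contraction principle therefore gives a smooth branch $z_\nu(u,\chi)$ of nondegenerate solutions. As functions of $(u,\chi)$, the $z_\nu$ tend to zero in $C^2$ and the Fourier coefficients of $\Box(z_\nu\circ\iota_\nu)$ stay bounded in $C^2$.

The contribution of the waves $W_i\circ\iota_\nu$ to the quadratic part of $E$ does not depend on $(u,\chi)$. Together with (\ref{pull}), this shows that $E((U+z_\nu)\circ\iota_\nu,\sigma')$, minus a constant, converges to $\widehat E$ in $C^2$ near $\widehat K$. Proposition \ref{stable} (i) and (iii) provide stable sets $K_\nu\subset M_\nu$ whose points approach $\widehat K\times\{0\}$. This gives the first estimate.

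For $u'\in K_\nu$ we have $\Pi_\nu R(u',\sigma')=0$. Thus, for a nearby point of $\widehat K$,
$$
R(u',\sigma')=(I-\Pi_\nu)\big(\Box(U\circ\iota_\nu)+g_{\sigma'}(U)\circ\iota_\nu-f\big)+o(1)
$$
with respect to $\|\cdot\|$, uniformly in $u'$. Since $Q(k^i)\to\lambda_i$, the expression in parentheses is, up to $o(1)$, the sum of $\mathcal R\circ\iota_\nu$ and the pull-back of the fast part of $g_{\sigma'}(U)$. The operator $I-\Pi_\nu$ changes the first summand by $o(1)$, and it reduces the second to a function with $\|\cdot\|<\eta/2$. \fin

For a state put
$$
\eps:=\max_{u\in K}|R(u,\sigma)|_*,\qquad c:=\max_{u\in K}\|R(u,\sigma)\| .
$$
The next result trades the largest coefficient of the residual for a bounded number of coefficients of size $O(a^{2p})$. In it, $\cP$ is a closed ball in the affine space of odd monic polynomials of degree $p$ that satisfies the assumption of Proposition \ref{prof}.

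\begin{Prop}\label{step}
There are $a_*,C>0$, depending only on $d$, $p$ and $\cP$, for which the following holds. Let $0<a\le a_*$, let $\Sigma:\cP\to\R^{(p+1)/2}$ be continuous, and let $(M,\sigma,K)$ be a state with $\eps<a^{2p-1/2}$. Assume that every $u\in K$ satisfies, with $\psi=\psi[u,\sigma]$,
\begin{equation}\label{hyp}
|u|_*<1,\qquad\psi\in\mathrm{int}\,\cP,\qquad|\sigma-(p-1)\kappa(w^*(a,\psi))-\Sigma(\psi)|<a^{3p}.
\end{equation}
Then for each $\eta>0$ there is a state $(M',\sigma',K')$, with $S\subset S'$, such that
\begin{itemize}
\item[(i)] $\eps'\le\max(\eps+\eta,\,Ca^{2p})$ and $c'+(\eps')^\alpha\le c+Ca^{2p\alpha}$;
\item[(ii)] every $u'\in K'$ satisfies $|u'|_*<1$, $\psi[u',\sigma']\in\mathrm{int}\,\cP$ and $|\sigma'-\Sigma(\psi[u',\sigma'])|<\eta$;
\item[(iii)] for every $u'\in K'$ there is $u\in K$ with $\|u'-u\|_\infty\le Ca$ and $|\widehat{u'}(k)-\widehat u(k)|<\eta$ for $k\in S$.
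\end{itemize}
\end{Prop}
{\bf Proof.} {\em Step 1: preparation of the state.} Add to $S$ finitely many modes not yet used in $M$, so that on $K$ the coefficients of $R$ in all unused modes are smaller than $a^{2p}$. At first give the new modes amplitude zero. Then $E$ does not depend on their phases, and the product of $K$ with the torus of these phases is stable.

Apply Proposition \ref{stable} (ii), with all the amplitudes $r_k$ and $\sigma$ as parameters. An arbitrarily small change of them gives a state in which all $r_k\ne0$, and in which $\partial_{r_k}E$ and $\partial_{\sigma_m}E$ are constant on $K$. The strict assumptions persist, and $\eps$, $c$ increase arbitrarily little. We keep the old notation for this state.

By (\ref{dsig}), the polynomial $\psi$ is now the same at all points of $K$. For $k\in S$, the component of $R$ in $V_k$ is $\rho_ke_k(\phi_k)$ with $\rho_k$ constant on $K$. Fix a mode $k\in S$ for which $\widetilde\eps:=|\widehat R(k)|$ is largest. Then $|\rho_k|\le\widetilde\eps<a^{2p-1/2}$ and $|r_k|<1$.

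{\em Step 2: choice of the amplitudes.} Let $\varsigma:=(-1)^{d(p-1)/2}$. Choose a real $b\ne0$ with $|p!\,\varsigma a^{p-1}b+\rho_k|\le a^{2p}$; then $|b|\le a^{p+1/2}$. Put
$$
\sigma':=\Sigma(\psi),\qquad w^2=\dots=w^{p-1}:=w^*=w^*(a,\psi),\qquad w^p:=(b,0,\dots,0).
$$
For $2\le m\le p+1$, both $|b|^m$ and $a^{3p}$ are at most $a^{2p-1+m}$. By (\ref{hyp}) and Proposition \ref{prof} (ii), with $C_0$ depending only on $d$ and $p$, there is $w^1$ such that
\begin{equation}\label{budget}
\sigma'+\sum_{i=1}^p\kappa(w^i)=\sigma,\qquad|w^1-w^*|\le Ca^{2p}.
\end{equation}
The number $\tau:=p!\,\varsigma\prod_iw^i_1$ is nonzero and satisfies $|\tau+\rho_k|\le Ca^{2p}$.

{\em Step 3: the averaged action.} For arbitrary odd trigonometric polynomials $u,W_1,\dots,W_p$ we claim that
\begin{equation}\label{mean}
\la F_{\sigma'}(U)\ra=\big\la F_{\sigma'+\sum_i\kappa(W_i)}(u)\big\ra+p!\,\big\la u(\theta)\,(W_1*\dots*W_p)(k\theta)\big\ra,
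\end{equation}
where convolution is normalized so that Fourier coefficients multiply.

If $\theta,\vt^1,\dots,\vt^p$ were independent, (\ref{cum}) would give just the first term. On $G$, the variable $\theta$ and any $p-1$ of the $\vt^i$ are independent and uniformly distributed. So, when $F_{\sigma'}(U)$ is expanded, only the monomials containing every $W_i$ need attention. As $F_{\sigma'}$ is even of degree $p+1$, these are $p!\,u\prod_iW_i$ and constant multiples of $W_{i'}\prod_iW_i$. All of them would have mean zero under independence. The latter have mean zero on $G$ too: since $k_1,\dots,k_d\ne0$, the space components of $\vt^1,\dots,\vt^p$ are independent of each other and of the time components, and some $W_i$ occurs to the first power. The remaining monomial gives the second term of (\ref{mean}).

For our profiles $W_p$ has only the first harmonic, and hence
$$
p!\,(W_1*\dots*W_p)(k\theta)=\tau\,e_k\Big(\sum_i\chi^i_1\Big).
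$$
As coordinates on $\widehat M$ take $u$, the phases $\chi^1_1,\dots,\chi^{p-1}_1$, the relative phases $\zeta^1,\dots,\zeta^{p-1}$ of $W_1,\dots,W_{p-1}$, and $\zeta^0:=\sum_i\chi^i_1-\phi_k$. With $N_k:=\la e_k(0)^2\ra\in\{2^{1+d},2^{2+d}\}$, formula (\ref{mean}) becomes
$$
\widehat E=E\Big(u,\ \sigma'+\kappa(w^p)+\sum_{i<p}\kappa(w^i,\zeta^i)\Big)+N_kr_k\tau\cos\zeta^0 .
$$
This function is even in each $\zeta^i$ separately. Thus $\zeta=0$ is a critical point in $\zeta=(\zeta^0,\dots,\zeta^{p-1})$ for every $u$, with a block diagonal Hessian. For $u$ in $K$, and hence near $K$, this Hessian is invertible by $r_k\tau\ne0$, (\ref{dsig}) and Proposition \ref{prof} (iii). By (\ref{budget}), the value of $\widehat E$ at $\zeta=0$ is $E(u,\sigma)$ plus a constant. Proposition \ref{stable} (iii) shows that
$$
\widehat K:=K\times\T^{p-1}\times\{\zeta=0\}
$$
is stable for $\widehat E$. Notice that $\widehat E$ does not involve the $\lambda_i$, which are still free.

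{\em Step 4: the averaged residual.} We compute $\mathcal R$ on $\widehat K$. The function $g_{\sigma'}(U)$ is odd under the space reflections. Its slow part is therefore determined by testing it against odd functions of $\theta$ and of each $\vt^i$, that is, by differentiating (\ref{mean}). Differentiation in $u$ shows that the part of $\mathcal R$ carried by the constant combinations is
$$
R(u,\sigma)+\tau e_k(\phi_k).
$$
Differentiation in $W_i$, in the direction of an odd $Y$, gives by (\ref{cum}) and (\ref{budget})
\begin{equation}\label{test}
\big\la g_{\sigma'}(U)\,Y(\vt^i)\big\ra=\big\la Y\,\psi_{-\kappa(w^i)}(W_i)\big\ra+p!\,\big\la u(\theta)\,(Y*W^{(i)})(k\theta)\big\ra,
\end{equation}
where $W^{(i)}$ is the convolution of the other $p-1$ profiles. We need this only for $Y$ with frequencies $(\pm n,\dots,\pm n)$.

On $\widehat K$ each $W_i$ is a translate in $\vt_0$ of $\sum_nw^i_nY_n$. So the first term in (\ref{test}) contributes $P_n(w^i,\psi)Y_n(\vt^i;n\chi^i_1)$ to $\mathcal R$ for odd $n$, and nothing for even $n$. For $n=1$ the second term contributes $2^{-1-d}N_kr_k\tau(w^i_1)^{-1}Y_1(\vt^i;\chi^i_1)$. We define $\lambda_1,\dots,\lambda_p$ by
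$$
\lambda_iw^i_1=P_1(w^i,\psi)+2^{-1-d}N_kr_k\tau/w^i_1 ,
$$
so that all first harmonics of $\mathcal R$ vanish. It remains to estimate the harmonics $n\ge3$.

Let $i<p$. The second term in (\ref{test}) vanishes for $n\ge3$, because $W^{(i)}$ contains the factor $W_p$. Since $|\tau|\le Ca^{2p-1/2}$, we have $|\lambda_i-\lambda^*|\le Ca^{2p-5/2}$. Using $|w^i_n|\le Ca^3$, (\ref{budget}) and Proposition \ref{prof} (i), and putting $w^i_n=0$ for $n>2p$, we obtain
$$
|P_n(w^i,\psi)-n^2\lambda_iw^i_n|\le Ca^{2p}.
$$
Let $i=p$. Then $w^p_n=0$ and $|P_n(w^p,\psi)|\le C|b|^3$. The second term in (\ref{test}) contributes at most $C|u|_*\prod_{i'<p}|w^{i'}_n|\le Ca^{3(p-1)}$. Both quantities are at most $Ca^{2p}$, as $p\ge3$.

Let $R^\circ$ be $R(u,\sigma)$ with its component in $V_k$ deleted. We have shown that $\mathcal R=R^\circ+H$, where $H$ has at most $C$ nonzero Fourier coefficients, each bounded by $Ca^{2p}$. They belong either to the mode $k$ or to nonconstant combinations. Moreover,
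$$
|R^\circ|_*\le\max(\widetilde\eps,a^{2p}),\qquad\|R^\circ\|\le c-\widetilde\eps^{\,\alpha}.
$$

{\em Step 5: conclusion.} Apply Theorem \ref{aver} with a small tolerance and a large $\nu$, and write $o(1)$ for quantities that can thereby be made arbitrarily small. The pull-backs of nonconstant combinations tend to infinity, where the coefficients of $R^\circ$ tend to zero uniformly on $K$. Hence
$$
\eps'\le\max(\widetilde\eps,Ca^{2p})+o(1),\qquad c'\le c-\widetilde\eps^{\,\alpha}+Ca^{2p\alpha}+o(1),
$$
which implies (i) with a larger $C$.

The argument for (\ref{mean}) also gives $\la g_{\sigma'}(U+s)\ra=\psi(s)$ on $\widehat K$, since the only monomial containing every $W_i$ is now $\prod_iW_i$, whose mean is zero. By (\ref{pull}), $\psi[u',\sigma']=\psi+o(1)$. Finally, up to $o(1)$ in $\|\cdot\|$, the function $u'$ is the sum of some $u\in K$ and a bounded number of terms of arbitrarily high frequency and amplitude at most $2a$. Together with $\sigma'=\Sigma(\psi)$, this proves (ii) and (iii). \fin

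\section{Application to the forced wave equation}

We return to $(P)$ and introduce the variables $\theta_0=2\pi t/T$ and $\theta_j=\pi x_j/L_j$. We extend $u$ and $f$ to $\T^{1+d}$ by odd reflections, and the coefficients $b_n$ by even reflections. The operator $\partial_t^2-\Delta$ then has the symbol $-Q_0$, where
$$
Q_0(k)=\Big(\frac{2\pi k_0}T\Big)^2-\sum_{j=1}^d\Big(\frac{\pi k_j}{L_j}\Big)^2 ,
$$
and $(I)$ says precisely that $Q_0$ is admissible. By a {\em continuous weak solution} of $(P)$ we mean a continuous odd function on $\T^{1+d}$ that satisfies the extended equation in the sense of distributions. Such a function vanishes on $\R\times\partial\Omega$. Our regularity assumption is
\begin{equation}\label{reg}
\sum_k|\widehat f(k)|^{1/(4p-1)}<\infty,\qquad\sum_k|\widehat b_n(k)|^{1/(4p-1)}<\infty\quad\mbox{for all }n .
\end{equation}
It holds whenever the extensions are of class $C^m$ with $m>(4p-1)(d+1)$.

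\begin{Th}\label{main}
Let $d\ge3$, let $p\ge3$ be odd and $\mu\ne0$, and assume $(I)$ and {\em(\ref{reg})}. For any finite nonempty set $S_0$ of modes, any numbers $\varrho_k>0$, $k\in S_0$, and any $\delta>0$, problem $(P)$ has a continuous weak solution $u$ with
$$
\big|\,|\widehat u(k)|-\varrho_k\big|<\delta\quad\mbox{for }k\in S_0 .
$$
In particular, $(P)$ has a sequence of continuous weak solutions, each of minimal period $T$, that is unbounded in $L^2$.
\end{Th}
{\bf Proof.} We first fix the amplitudes of the waves. Let $\pi_p(s):=s^p$ and
$$
\sigma^*:=\big((p-1)2^{1+d}/3,0,\dots,0\big).
$$
All odd powers in $(\pi_p)_{\sigma^*}$ have positive coefficients. Let $\cP$ be a small closed ball about this polynomial, as required in Proposition \ref{step}. For a large integer $N$ put
$$
a_l:=N^{-1/2}(1+l/N)^{-2},\qquad\Sigma_l(\psi):=(p-1)\sum_{i\ge l}\kappa(w^*(a_i,\psi)),\qquad l\ge0 .
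$$
We have $\kappa(w^*(a,\psi))=(2^{1+d}a^2,0,\dots,0)+O(a^4)$. Hence the $\Sigma_l$ are continuous on $\cP$ and tend to zero uniformly as $l\to\infty$. As $N\to\infty$, we have $\sum a_l^2\to1/3$ and $\sum a_l^4\to0$, so $\Sigma_0\to\sigma^*$ uniformly. For large $N$, Brouwer's theorem on a small ball about $\sigma^*$ gives a vector $\sigma^{0}$ with
\begin{equation}\label{start}
(\pi_p)_{\sigma^0}\in\mathrm{int}\,\cP,\qquad\sigma^0=\Sigma_0\big((\pi_p)_{\sigma^0}\big).
\end{equation}
The constants $C$ below depend only on $d$, $p$ and $\cP$, and $N$ is fixed so large that $a_0=N^{-1/2}$ is small in terms of them.

Next we construct an initial state. Replace $u$ by $Au$ in $(P)$, where $A\ge1$, and divide by $\mu A^p$. This gives equation (\ref{eq}) with the admissible form $Q=\mu^{-1}A^{1-p}Q_0$, the coefficients $\mu^{-1}A^{n-p}b_n$ and the force $\mu^{-1}A^{-p}f$. Let $M_0$ be the frame with $S=S_0$ and $z=0$ whose amplitudes $r_k>0$ are determined by $|\widehat u(k)|=\varrho_k/A$. It is a torus or a point, so the set $K_0$ of minimum points of $E(\cdot,\sigma^0)$ on $M_0$ is stable. As $A\to\infty$, uniformly on $M_0$,
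$$
|u|_*\to0,\qquad\|R(u,\sigma^0)\|\to0,\qquad\psi[u,\sigma^0]\to(\pi_p)_{\sigma^0}.
$$
By (\ref{start}), we can fix $A$ so large that $c_0\le a_0^{2p\alpha}$, whence $\eps_0\le a_0^{2p}$, and so that for $l=0$
\begin{equation}\label{ind}
|u|_*<1,\qquad\psi[u,\sigma^l]\in\mathrm{int}\,\cP,\qquad|\sigma^l-\Sigma_l(\psi[u,\sigma^l])|<a_l^{3p}\qquad\mbox{for }u\in K_l .
\end{equation}

We obtain states $(M_{l+1},\sigma^{l+1},K_{l+1})$ successively from Proposition \ref{step}, with
$$
a=a_l,\qquad\Sigma=\Sigma_{l+1},\qquad\eta=\eta_l:=2^{-l}\min\big(a_{l+1}^{3p},\,\delta/(4A)\big).
$$
Condition (\ref{ind}) is the hypothesis (\ref{hyp}), and part (ii) of the proposition reproduces it for $l+1$. So the construction continues indefinitely, provided that
\begin{equation}\label{small}
\eps_l<a_l^{2p-1/2}
\end{equation}
whenever the $l$-th state has been reached.

To prove (\ref{small}), sum the second inequality of Proposition \ref{step} (i) and iterate the first. Since $4p\alpha>1$, this yields
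$$
\sum_{i=1}^l\eps_i^\alpha\le c_0+C\sum_{i\ge0}a_i^{2p\alpha}\le CNa_0^{2p\alpha},\qquad\eps_l\le\eps_i+Ca_i^{2p}\quad\mbox{for }0\le i\le l .
$$
If $l\le N$, then $a_l\ge a_0/4$, and the choice $i=0$ gives $\eps_l\le Ca_l^{2p}$. If $l>N$, the bound on the sum provides $i\in[l/2,l]$ with
$$
\eps_i\le Ca_0^{2p}(N/l)^{4p-1}\le Ca_0^{1/2}a_l^{2p-1/2},
$$
and for this $i$ we have $a_i\le4a_l$. In both cases $\eps_l\le Ca_0^{1/2}a_l^{2p-1/2}$, so (\ref{small}) follows from the choice of $N$.

Finally, choose $u_l\in K_l$. By Proposition \ref{step} (iii), for $l'>l$ the function $u_{l'}$ lies within uniform distance $C\sum_{i\ge l}a_i$ of the compact set $K_l$. Since $\sum a_i<\infty$, a subsequence converges uniformly to a continuous odd function $u$. Along it $g_{\sigma^l}(u_l)\to g(u)$ uniformly, because $\sigma^l\to0$ by (\ref{ind}). Every Fourier coefficient of $R(u_l,\sigma^l)$ tends to zero by (\ref{small}). Thus $u$ solves (\ref{eq}), and $Au$ solves $(P)$.

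By Proposition \ref{step} (iii) again, for $k\in S_0$ the number $A|\widehat u(k)|$ differs from $\varrho_k$ by at most $A\sum\eta_l<\delta$. The last assertion follows by taking $S_0=\{(1,\dots,1)\}$, $\delta=1$ and $\varrho_k\to\infty$. \fin

\begin{Cor}
Let $\Omega\subset\R^3$ be a box for which some ratio $L_i^2/L_j^2$ is irrational. For every $T>0$, every odd $p\ge3$ and every smooth $T$-periodic $f$ vanishing near $\R\times\partial\Omega$, each of the equations
$$
u_{tt}-\Delta u\pm u^p=f
$$
has infinitely many continuous $T$-periodic weak solutions vanishing on $\R\times\partial\Omega$. On the cube $(0,\pi)^3$ the same holds whenever $T^2/\pi^2$ is irrational.
\end{Cor}

\begin{Rem}{\em
(a) A continuous weak solution is a mild solution in the phase space $L^2(\Omega)\times H^{-1}(\Omega)$. Indeed, subtracting from $u$ the Duhamel integral of the bounded function $f-g(u)$ leaves a free wave in $L^2((0,T)\times\Omega)$. Its eigenfunction expansion shows that its initial data lie in $L^2\times H^{-1}$. By Gronwall's inequality, a bounded mild solution is determined by its initial data. The solutions of Theorem \ref{main} therefore give fixed points of the translation operator by the time $T$, defined on the initial data of bounded solutions.

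(b) Theorem \ref{arith} gives no upper bound on the frequencies, so the proof yields neither H\"older continuity nor finite energy. The assumptions $d\ge3$ and $(I)$ are used only in that theorem. Problem $(P)$ in dimension two, for periods violating $(I)$, or on domains other than boxes is not settled here.}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BM} A. K. Ben-Naoum, J. Mawhin, {\em Periodic solutions of some semilinear wave equations on balls and on spheres}, Topol. Methods Nonlinear Anal. 1 (1993), 113--137.

\bibitem{BB1} M. Berti, P. Bolle, {\em Cantor families of periodic solutions for wave equations via a variational principle}, Adv. Math. 217 (2008), 1671--1727.

\bibitem{BB2} M. Berti, P. Bolle, {\em Sobolev periodic solutions of nonlinear wave equations in higher spatial dimensions}, Arch. Ration. Mech. Anal. 195 (2010), 609--642.

\bibitem{Bou} J. Bourgain, {\em Construction of periodic solutions of nonlinear wave equations in higher dimension}, Geom. Funct. Anal. 5 (1995), 629--639.

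\bibitem{Bre} H. Brezis, {\em Periodic solutions of nonlinear vibrating strings and duality principles}, Bull. Amer. Math. Soc. 8 (1983), 409--426.

\bibitem{BN} H. Brezis, L. Nirenberg, {\em Forced vibrations for a nonlinear wave equation}, Comm. Pure Appl. Math. 31 (1978), 1--30.

\bibitem{Chr} M. Christ, {\em Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.

\bibitem{CW} W. Craig, C. E. Wayne, {\em Newton's method and periodic solutions of nonlinear wave equations}, Comm. Pure Appl. Math. 46 (1993), 1409--1498.

\bibitem{CK} A. \'Cwiszewski, P. Kokocki, {\em Periodic solutions for nonlinear hyperbolic evolution systems}, J. Evol. Equ. 10 (2010), 677--710.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., {\em The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{FL} O. Fabert, N. Lamoree, {\em Time-periodic solutions of Hamiltonian PDEs using pseudoholomorphic curves}, arXiv:1908.03165.

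\bibitem{Gor} A. Gorodnik, {\em Oppenheim conjecture for pairs consisting of a linear form and a quadratic form}, Trans. Amer. Math. Soc. 356 (2004), 4447--4463.

\bibitem{LR} C. Laurent, I. Rivas, {\em Periodic solutions for weakly damped systems}, arXiv:2605.18321.

\bibitem{McK} P. J. McKenna, {\em On solutions of a nonlinear wave question when the ratio of the period to the length of the interval is irrational}, Proc. Amer. Math. Soc. 93 (1985), 59--64.

\bibitem{Rab} P. H. Rabinowitz, {\em Free vibrations for a semilinear wave equation}, Comm. Pure Appl. Math. 31 (1978), 31--68.

\bibitem{Rat} M. Ratner, {\em Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem{Str} M. Struwe, {\em The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{Tan} K. Tanaka, {\em Infinitely many periodic solutions for the equation $u_{tt}-u_{xx}\pm|u|^{p-1}u=f(x,t)$, II}, Trans. Amer. Math. Soc. 307 (1988), 615--645.

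\end{thebibliography}

\end{document}
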